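# A short proof of the FrameSense near-optimality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranieri, Chebira and Vetterli proved that, on a (δ, L)-bounded frame, their greedy algorithm FrameSense selects sensors whose mean square error is within an explicit factor η of the optimum. Their proof uses submodular maximization and an inequality relating the harmonic mean to the variance. We give a proof of a few lines that uses neither. It yields a factor at most √η, which is best possible in terms of the spectral bounds. It also applies to every selection of sensors, so the guarantee follows from the hypothesis alone. We include a direct proof of their companion theorem on the frame potential.

## 1. The theorem and its known proof

Let Ψ be a real N × K matrix with rows ψ₁, …, ψ_N, and let K ≤ L ≤ N. A *placement* is an L-element subset of [N] = {1, …, N}. For A ⊆ [N], let λ₁(A), …, λ_K(A) be the eigenvalues of $T_A=\sum_{i\in A}\psi_i\psi_i^{\mathsf T}$. The mean square error and the frame potential of A are

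$$
\mathrm{MSE}(A)=\sum_{k=1}^K\frac1{\lambda_k(A)},\qquad
\mathrm{FP}(A)=\sum_{i,j\in A}\langle\psi_i,\psi_j\rangle^2=\sum_{k=1}^K\lambda_k(A)^2 .
$$

We set MSE(A) = ∞ if T_A is singular. The noise variance cancels from every ratio, so we take it to be 1.

Let $L_{\min}$ and $L_{\max}$ be the least and greatest values of tr T_A over all placements, and put

$$
d=\frac{L}{NK}\sum_{i=1}^N\|\psi_i\|^2 .
$$

Following [1, Definition 2], Ψ is **(δ, L)-bounded** if

$$
d-\delta\le\lambda_k(A)\le d+\delta\qquad\text{for every placement }A\text{ and every }k. \tag{1}
$$

**FrameSense** starts from [N] and repeatedly deletes an index whose deletion lowers FP the most, until L indices remain. Define

$$
\gamma=1+\frac1e\left(\frac{K\,\mathrm{FP}([N])}{L_{\min}^2}-1\right),\qquad
\eta=\gamma\,\frac{(d+\delta)^2}{(d-\delta)^2}\,\frac{L_{\max}}{L_{\min}} .
$$

The main result of [1] is the following.

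> **Theorem (Ranieri–Chebira–Vetterli [1, Theorem 3]).** If Ψ is (δ, L)-bounded with 0 ≤ δ < d, then the output G of FrameSense satisfies
> $$\mathrm{MSE}(G)\le\eta\,\min_{|B|=L}\mathrm{MSE}(B).$$

The condition δ < d is implicit in [1], whose proof uses d − δ as a positive lower bound for the eigenvalues. Stating it loses nothing. At δ = d the factor η is undefined, and for δ > d the conclusion is false (Section 3).

### Previous work

The simplest proof I know of in the literature is the original one. It has four steps.

1. The function S ↦ FP([N]) − FP([N] ∖ S) is shown to be monotone and submodular [1, Lemma 1].
2. The theorem of Nemhauser, Wolsey and Fisher [2] is used to show that FP(G) is within a factor γ of the least frame potential of a placement [1, Theorem 2].
3. An inequality of Sharma [3], relating the arithmetic mean, harmonic mean and variance, is used to bound MSE above and below in terms of FP [1, Lemma 2 and Appendix].
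4. These bounds are combined with (1).

Later work builds on this approach. Ortiz-Jiménez, Coutino, Chepuri and Leus [4] use the comparison in step 3 for tensor sampling. Majumder, Pillai and Mulleti [5] extend the submodular analysis and the bounded-frame hypothesis to heterogeneous sensors. Hauer, Schaub and Grande [6] extend step 1 to a penalized frame potential.

### What is new

Theorem 1 below proves the theorem without steps 1–3 and without any substitute for them. It also strengthens the conclusion in two ways:

- The factor η is replaced by κ = (d + δ)/(d − δ), which is at most √η.
- The output of FrameSense is replaced by an arbitrary placement.

Section 2 contains the entire proof. Section 3 shows that the factor κ and the range δ < d are both best possible. Section 4 proves the frame-potential theorem of step 2 directly, although the main theorem no longer depends on it.

## 2. The proof

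**Theorem 1.** *Let Ψ be (δ, L)-bounded with 0 ≤ δ < d, and let κ = (d + δ)/(d − δ). Then any two placements A and B satisfy*

$$
\mathrm{MSE}(A)\le\kappa\,\mathrm{MSE}(B).
$$

*Moreover, κ ≤ κ² ≤ η.*

**Proof.** By (1), each of the K terms in the MSE of a placement lies between 1/(d + δ) and 1/(d − δ). Hence

$$
\mathrm{MSE}(A)\le\frac K{d-\delta}=\kappa\,\frac K{d+\delta}\le\kappa\,\mathrm{MSE}(B).
$$

To compare the constants, note that $L_{\max}\ge L_{\min}\ge K(d-\delta)>0$. By Cauchy–Schwarz,

$$
K\,\mathrm{FP}([N])\ge(\operatorname{tr}T_{[N]})^2\ge L_{\min}^2 ,
$$

so γ ≥ 1. Since κ ≥ 1, we get $\eta=\gamma\kappa^2L_{\max}/L_{\min}\ge\kappa^2\ge\kappa$. ∎

Taking A = G and B optimal gives the theorem of [1]. The same proof works for complex matrices, with the usual conjugates and absolute values in the definitions.

**Why the frame potential can be bypassed.** Let $\lambda_{\min}>0$ and $\lambda_{\max}$ be the extreme eigenvalues of T_A for a placement A. Summing $\lambda_{\min}\lambda_k\le\lambda_k^2\le\lambda_{\max}\lambda_k$ over k gives

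$$
\lambda_{\min}L_{\min}\le\mathrm{FP}(A)\le\lambda_{\max}L_{\max}.
$$

Therefore

$$
\frac{K\,\mathrm{FP}(A)}{L_{\max}\lambda_{\max}^2}
\le\frac K{\lambda_{\max}}
\le\mathrm{MSE}(A)
\le\frac K{\lambda_{\min}}
\le\frac{K\,\mathrm{FP}(A)}{L_{\min}\lambda_{\min}^2}.
$$

The outer bounds are exactly those of [1, Lemma 2]. They are never better than the inner bounds, which do not involve FP.

Theorem 1 shows that the MSE guarantee does not distinguish FrameSense from any other selection rule. This has no bearing on the experimental performance reported in [1].

## 3. The constant and the range are best possible

Both examples use the tendency of FrameSense to discard long rows, which is noted in [1, Section III-D].

**Proposition 2.** *For every 0 ≤ δ < d there is a (δ, 2)-bounded matrix, with this value of d, on which the MSE of FrameSense is exactly κ times the optimum.*

**Proof.** Take K = 1, N = 4 and L = 2. Let two rows equal $\sqrt{(d-\delta)/2}$ and the other two equal $\sqrt{(d+\delta)/2}$. The squared rows sum to 2d, so d has the prescribed value. Every placement has T_A ∈ {d − δ, d, d + δ}, so (1) holds.

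Here FP(A) = T_A², so FrameSense deletes the two larger rows. Its MSE is 1/(d − δ), and the optimum is 1/(d + δ). ∎

Thus no smaller factor depending only on d and δ is valid, even for FrameSense. We do not claim that κ is optimal for each fixed K ≥ 2.

**Proposition 3.** *There is a matrix that, for every δ > d, is (δ, L)-bounded and violates the inequality MSE(G) ≤ η · min MSE.*

**Proof.** Take K = 2, N = 10 and L = 8, with eight rows (1, 0) and two rows (0, 2). Then d = 32/5. A set of p short rows and q long rows has

$$
T_A=\operatorname{diag}(p,4q),\qquad \mathrm{FP}(A)=p^2+16q^2 .
$$

The placements give diag(8, 0), diag(7, 4) and diag(6, 8). All their eigenvalues lie in [0, 2d], so (1) holds for every δ > d. For such δ the factor η is finite, because $L_{\min}=8$.

Deleting the first long row lowers FP by 48, and deleting the second lowers it by 16. At either step, deleting a short row would lower FP by only 15. So FrameSense deletes both long rows, and MSE(G) = ∞. The optimum is 1/6 + 1/8. ∎

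Requiring δ to be the least value satisfying (1) does not rescue the statement. Take two short rows, two long rows and L = 2. Then d = 5/2, the least δ is 11/2, and η is finite. FrameSense again deletes both long rows, while the optimum is 5/4.

## 4. The frame-potential guarantee

Theorem 2 of [1] makes no boundedness assumption and does depend on the greedy rule. It can be proved by counting terms. The argument is the classical analysis of greedy covering [2, 7], applied directly to the sum defining FP; I claim no novelty for this method.

**Theorem 4.** *Let K ≤ L < N and θ = min{1/e, L/N}. For any Ψ, the output G of FrameSense and any placement B satisfy*

$$
\mathrm{FP}(G)-\mathrm{FP}(B)\le\theta\,\bigl(\mathrm{FP}([N])-\mathrm{FP}(B)\bigr). \tag{2}
$$

*In particular, FP(G) ≤ γ FP(B) whenever γ is defined, that is, whenever $L_{\min}>0$.*

**Proof.** Suppose one step passes from a set A of size n to a set A′, lowering FP by g. By the greedy rule, the terms of FP(A) involving any one index sum to at most g. All terms are nonnegative, and each term of FP(A) either occurs in FP(B) or involves an index in A ∖ B. Since |A ∖ B| is at most $r_n=\min\{n,N-L\}$, we have FP(A) − FP(B) ≤ rₙ g. Hence

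$$
\mathrm{FP}(A')-\mathrm{FP}(B)\le\left(1-\frac1{r_n}\right)\bigl(\mathrm{FP}(A)-\mathrm{FP}(B)\bigr).
$$

Apply this for n = N, N − 1, …, L + 1. The factors are nonnegative, and their product is at most each of

$$
\left(1-\frac1{N-L}\right)^{N-L}\le\frac1e
\qquad\text{and}\qquad
\prod_{n=L+1}^N\left(1-\frac1n\right)=\frac LN .
$$

Since FP([N]) ≥ FP(B), this proves (2).

Finally, Cauchy–Schwarz gives $\mathrm{FP}(B)\ge L_{\min}^2/K$. If $L_{\min}>0$, then (2) yields

$$
\frac{\mathrm{FP}(G)}{\mathrm{FP}(B)}\le1+\frac1e\left(\frac{\mathrm{FP}([N])}{\mathrm{FP}(B)}-1\right)\le\gamma .\qquad\blacksquare
$$

**Remark on the algorithm.** We have defined FrameSense as in the text and proofs of [1]. The pseudocode there differs in two ways. It prints "arg min" where the text maximizes, and it begins by deleting a pair of rows with the largest squared inner product.

Theorem 1 covers every reading, since it holds for all placements. The examples of Section 3 are unchanged by the initial pair step, which deletes the same long rows.

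The frame-potential guarantee does need the rule given in the text. Take three rows (1, 0), one row (0, 3) and L = 2. Deleting the pair of distinct rows with the largest squared inner product leaves FP = 82, whereas γ · min FP = 4(1 + 44/e) < 69.
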